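\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cZ{\mathcal{Z}}
\def\eps{\varepsilon}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\re}{Re}
\newcommand{\PI}[2]{\langle #1 , #2 \rangle}

\title{On best approximation by partial isometries with prescribed indices or a prescribed kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a Hilbert space operator with polar factor $V$. Chiumiento proved that $V$ is nearest to $T$, in the operator norm, among the partial isometries $X$ for which one of the indices $j(V^*V,X^*X)$, $j(VV^*,XX^*)$ is nonpositive. We remove the sign condition and compute the distance from $T$ to the partial isometries with any prescribed pair of indices, finite or infinite. We then compute the distance from $T$ to the partial isometries with any prescribed initial projection $Q$. It equals $\sup_{\|\xi\|=1}|\,\|T\xi\|-\|Q\xi\|\,|$ unless $T$ is semi-Fredholm of positive index. In that case there is exactly one further obstruction, given by a spectral flow.
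\end{abstract}

\section{Introduction}

Throughout, $\cH$ is a separable complex Hilbert space and $\cI\subseteq\cB(\cH)$ is the set of partial isometries. We fix a nonzero $T\in\cB(\cH)$ with polar decomposition $T=V|T|$, $\ker(V)=\ker(T)$, and we put
$$
P=V^*V,\qquad F=VV^*,\qquad \nu=\dim\ker(T),\qquad \nu_*=\dim\ker(T^*).
$$
The index of a pair of orthogonal projections is
$$
j(Q_1,Q_2)=\dim(\ran(Q_1)\cap\ker(Q_2))-\dim(\ker(Q_1)\cap\ran(Q_2)),
$$
where $\infty-\infty$ is read as $0$ (see \cite{ASS94,C21}). Mbekhta \cite{M20} conjectured that $V$ is characterized as the partial isometry with kernel $\ker(T)$ that is nearest to $T$ in the operator norm. Chiumiento \cite{C21} showed that uniqueness can fail, and proved minimality in the stronger form
\begin{equation}\label{old}
\begin{split}
\|T-V\|&=\min\{\|T-X\| : X\in\cI,\ j(P,X^*X)\le0\}\\
&=\min\{\|T-X\| : X\in\cI,\ j(F,XX^*)\le0\}.
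\end{split}
\end{equation}
This raises two questions: what is the distance for the other values of the indices, and what is it for a fixed kernel other than $\ker(T)$? We answer both, for every $T$.

Section \ref{sec indices} deals with the classes
$$
\cI_{k,l}=\{X\in\cI : j(P,X^*X)=k,\ j(F,XX^*)=l\},\qquad k,l\in\mathbb{Z}\cup\{\pm\infty\},
$$
which partition $\cI$. Let $\gamma_1\le\gamma_2\le\dots\le\gamma_\infty$ be the min-max values of $|T|$ on $\ker(T)^\perp$, counted from the bottom, and let $\gamma_k=0$ for $k\le0$. Theorem \ref{thm indices} gives the distance from $T$ to each nonempty class. If $k=l<\infty$, it is
$$
\max\{\|T\|-1,\ \gamma_k,\ 1-\gamma_{k+1}\}.
$$
If $k\ne l$, it is $\max\{\|T\|-1,\kappa\}$, where
\begin{equation}\label{kappa}
\kappa=\begin{cases}
1+\gamma_\infty & \text{if $\nu$ and $\nu_*$ are both finite},\\
(1+\gamma_\infty^2)^{1/2} & \text{if exactly one of them is finite},\\
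\max\{1,\gamma_\infty\} & \text{if both are infinite}.
\end{cases}
\end{equation}
The theorem contains (\ref{old}), and it determines exactly how far the bound $0$ on the index in (\ref{old}) can be raised (Corollary \ref{sharp}).

In Section \ref{sec kernel} we fix an arbitrary orthogonal projection $Q$ and compare
\begin{equation}\label{d delta}
d(Q)=\inf\{\|T-X\| : X^*X=Q\}\quad\text{with}\quad
\delta(Q)=\sup_{\|\xi\|=1}\big|\,\|T\xi\|-\|Q\xi\|\,\big|.
\end{equation}
Mbekhta's problem is the case $Q=P$. The triangle inequality gives $d(Q)\ge\delta(Q)$. Theorem \ref{thm kernel} shows that equality holds whenever $T$ is not semi-Fredholm of positive index, although $Q$ need not commute with $|T|$. For positive index, including $+\infty$, it computes $d(Q)$ from the spectra of the operators $(1+1/t)T^*T+(1+t)Q$, $t>0$.

Let us place these results among earlier ones. Wu \cite{W86} found the distance from $T$ to the whole of $\cI$. Rogers \cite{R77} found the distance to the unitary group, and the first line of (\ref{kappa}) is the quantity in his formula for operators of nonzero index. The distances between the connected components of $\cI$ were computed by Mbekhta and Skhiri \cite{MS00}, following Halmos and McLaughlin \cite{HM63}. For matrices, the nonempty classes $\cI_{k,l}$ are the sets of partial isometries of a given rank, and Antezana and Chiumiento \cite{AC18} solved that problem for all unitarily invariant norms. Infinite dimensional results for the Hilbert--Schmidt norm and other ideal norms are in \cite{C19,CM23}. Prescribing $Q$ is a problem of Procrustes type. Corach, Massey and Ruiz \cite{CMR} used Rogers' theorem to minimize $\|TQ-X\|$ over coisometries with initial projection $Q$; there the part $T(I-Q)$ plays no role.

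Our proofs use the spectral flow in the form given by Phillips \cite{P96}, and Rosenblum's operator Fej\'er--Riesz theorem \cite{R68}. The finite dimensional step of Lemma \ref{forms} is in the spirit of Li and Sze \cite{LS08}, who used canonical forms to construct isotropic subspaces from eigenvalue counts along a Hermitian pencil.

\section{Best approximation with prescribed indices}\label{sec indices}

We write $\chi_\Delta(A)$ for the spectral projections of a self-adjoint operator $A$. Ranks and dimensions take values in $\{0,1,\dots,\infty\}$. For $k\in\mathbb{Z}\cup\{\pm\infty\}$ define
$$
\gamma_k=\inf\{r\ge0 : \rk\chi_{(0,r]}(|T|)\ge k\},\qquad \inf\emptyset=\infty .
$$
These numbers are the same for $T$ and $T^*$, and $\gamma_1$ is the reduced minimum modulus. We have $\gamma_\infty>0$ exactly when $\ran(T)$ is closed, and $\gamma_\infty<\infty$ exactly when $T$ has infinite rank. Wu's theorem \cite[Thm. 3.6]{W86} states that the distance from $T$ to $\cI$ is
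$$
w=\sup_{\lambda\in\sigma(|T|)}\min\{\lambda,|1-\lambda|\}.
$$

An operator is upper semi-Fredholm if it has closed range and finite dimensional kernel. This fails exactly when it maps some orthonormal sequence to a null sequence. The index $\dim\ker(A)-\dim\ker(A^*)$ is locally constant on the semi-Fredholm operators. For a projection $Q$, the rank-nullity theorem applied to $Q:\ran(P)\to\ran(Q)$ and to $I-Q:\ker(P)\to\ker(Q)$ gives
\begin{equation}\label{j finite}
j(P,Q)=\rk P-\rk Q\ \text{ if }\rk P<\infty,\qquad
j(P,Q)=\dim\ker(Q)-\nu\ \text{ if }\nu<\infty,
\end{equation}
and likewise for $F$. Hence $\cI_{k,l}$ can be nonempty only if
$$
-\nu\le k\le\rk T,\qquad -\nu_*\le l\le\rk T,\qquad\text{and } k=l \text{ when } \rk T<\infty .
$$
We call such pairs $(k,l)$ \textit{admissible}.

In the next two lemmas $X\in\cI_{k,l}$, $Q=X^*X$, $E=XX^*$ and $r=\|T-X\|$.

\begin{lem}\label{counts}
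The following statements hold.
\begin{itemize}
\item[(i)] $\rk\chi_{(0,r]}(|T|)\ge k$.
\item[(ii)] If $r<1$, then $\rk\chi_{(0,1-r)}(|T|)\le k$ and $k=l$.
\end{itemize}
\end{lem}
\begin{proof}
On $\ran(P)\cap\ker(Q)$ we have $\|T\xi\|\le r\|\xi\|$. Thus $\chi_{(0,r]}(|T|)$ is injective on this subspace, whose dimension is at least $k$. This proves (i).

Let $r<1$. Then $\|T\zeta\|\ge(1-r)\|\zeta\|$ on $\ran(Q)$. Hence $\ker(P)\cap\ran(Q)=\{0\}$, and by taking adjoints $\ker(F)\cap\ran(E)=\{0\}$. The subspace $\cM=P\ran(Q)$ is closed, and its orthogonal complement in $\ran(P)$ is $\ran(P)\cap\ker(Q)$, of dimension $k$. Since $\|T\xi\|\ge(1-r)\|\xi\|$ on $\cM$, the range of $\chi_{(0,1-r)}(|T|)$ meets $\cM$ trivially. This gives the rank inequality.

The subspace $T\cM=T\ran(Q)$ is closed, and $T$ induces an injective operator with dense range from $\ran(P)/\cM$ to $\ran(F)/T\cM$. So both quotients have dimension $k$. Also $ET:\ran(Q)\to\ran(E)$ is invertible, being within distance $r<1$ of the unitary $X:\ran(Q)\to\ran(E)$. It follows that $\ran(F)=T\cM\dotplus(\ran(F)\cap\ker(E))$, and so $l=k$.
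\end{proof}

\begin{lem}\label{different}
If $k\ne l$, then $r\ge\kappa$, where $\kappa$ is defined in (\ref{kappa}).
\end{lem}
\begin{proof}
Here $T$ has infinite rank, and $r\ge1$ by Lemma \ref{counts}. We may therefore assume that $0<\gamma_\infty<\infty$. In particular, $\ran(T)$ is closed.

Suppose first that $\nu=\nu_*=\infty$, and assume that $r<\gamma_\infty$. The operator $T:\ran(P)\to\ran(F)$ is invertible, and its inverse has essential norm $1/\gamma_\infty$. The operator $FX:\ran(P)\to\ran(F)$ is within distance $r$ of it, so it is Fredholm of index $0$. It is the composition
$$
\ran(P)\xrightarrow{\ Q\ }\ran(Q)\xrightarrow{\ X\ }\ran(E)\xrightarrow{\ F\ }\ran(F),
$$
whose middle factor is unitary. Consequently the first factor is semi-Fredholm of index $k<\infty$, the last is semi-Fredholm of index $-l>-\infty$, and either both are Fredholm or neither is. In the former case $k-l=0$, and in the latter $k=l=-\infty$. This contradiction shows that $r\ge\max\{1,\gamma_\infty\}$.

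In the remaining cases we may assume, by taking adjoints, that $\nu_*<\infty$. Consider
$$
A_s=(T+sX)|_{\ran(Q)}:\ran(Q)\to\cH,\qquad s\ge0 .
$$
For large $s$ this operator is upper semi-Fredholm of index $-\dim\ker(E)$, which equals $-l-\nu_*$ by (\ref{j finite}). The operator $A_0$ is $P:\ran(Q)\to\ran(P)$ followed by the Fredholm operator $T:\ran(P)\to\cH$. So if $A_0$ is upper semi-Fredholm, its index is $-k-\nu_*$. Since $k\ne l$, some $A_s$ is not upper semi-Fredholm.

For this $s$, choose an orthonormal sequence $(\zeta_i)$ in $\ran(Q)$ with $T\zeta_i+s\eta_i\to0$, where $\eta_i=X\zeta_i$. The sequence $(\eta_i)$ is orthonormal and $\nu_*<\infty$, so $\liminf\|T^*\eta_i\|\ge\gamma_\infty$. From
$$
r^2\ge\|(T-X)^*\eta_i\|^2=\|T^*\eta_i\|^2+1-2\re\PI{\eta_i}{T\zeta_i}
$$
we obtain $r^2\ge\gamma_\infty^2+1+2s$. This suffices if $\nu=\infty$. If $\nu<\infty$, then $s=\lim\|T\zeta_i\|\ge\gamma_\infty$, and so $r\ge1+\gamma_\infty$.
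\end{proof}

We can now give the distance to every class.

\begin{teo}\label{thm indices}
Let $(k,l)$ be admissible. Then $\cI_{k,l}$ is nonempty, and its distance $d_{k,l}$ to $T$ is
$$
d_{k,l}=\begin{cases}
\max\{\|T\|-1,\ \gamma_k,\ 1-\gamma_{k+1}\} & \text{if } -\infty\le k=l<\infty,\\
\max\{w,\ \gamma_\infty\} & \text{if } k=l=\infty,\\
\max\{\|T\|-1,\ \kappa\} & \text{if } k\ne l.
\end{cases}
$$
The distance $d_{k,k}$ is attained if and only if $\rk\chi_{(0,d_{k,k}]}(|T|)\ge k$.
\end{teo}
\begin{proof}
Denote the asserted value by $d$. Let $X\in\cI_{k,l}$ and $r=\|T-X\|$. We have $r\ge w\ge\|T\|-1$. Lemma \ref{counts}(i) gives $r\ge\gamma_k$, and also the necessity of the condition for attainment. If $k<\infty$, then $r\ge1-\gamma_{k+1}$: this is trivial for $r\ge1$, and follows from Lemma \ref{counts}(ii) for $r<1$. Together with Lemma \ref{different}, this proves $r\ge d$. We construct approximants in three steps.

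\smallskip

Step 1. Let $k=l<0$, so that $d=\max\{\|T\|-1,1\}$. Take a partial isometry $W$ of rank $|k|$ with initial space in $\ker(T)$ and range in $\ker(T^*)$. Then $V+W\in\cI_{k,k}$ and $\|T-V-W\|=\max\{\|\,|T|-P\|,1\}=d$.

\smallskip

Step 2. Let $k=l\ge0$. Take any $r\ge d$ such that $G_1=\chi_{(0,r]}(|T|)$ has rank at least $k$. Every $r>d$ qualifies, because $d\ge\gamma_k$. Put $G_0=\chi_{(0,1-r)}(|T|)$, which is zero if $r\ge1$. We claim that there is a projection $G$ of rank $k$ with $G_0\le G\le G_1$. If $k<\infty$, then $1-r\le\gamma_{k+1}$ gives $\rk G_0\le k\le\rk G_1$, and the claim follows because one of $G_0,G_1$ dominates the other. If $k=\infty$, then $r\ge w$ gives $G_0\le G_1$, and we take $G=G_1$.

Now $X=V(P-G)$ belongs to $\cI_{k,k}$, and $\|T-X\|=\|\,|T|-P+G\|$. The operator $|T|-P+G$ vanishes on $\ker(T)$ and is reduced by the ranges of $G_0$, $G_1-G_0$ and $P-G_1$. On the first it equals $|T|$, which lies between $0$ and $r$. On the second it lies between $|T|-I\ge-r$ and $|T|\le r$. On the third it equals $|T|-I$, which lies between $-r$ and $\|T\|-1\le r$. Thus $\|T-X\|\le r$. This proves both the formula and the assertion on attainment.

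\smallskip

Step 3. Let $k\ne l$ and $0<\eps<1$. The space $\cG=\ran\chi_{(0,\gamma_\infty+\eps]}(|T|)$ is infinite dimensional. Put $\cH_1=\cG\oplus\ker(T)$ and $\cH_2=V\cG\oplus\ker(T^*)$. Then $T=T_1\oplus T_2$, where $T_1:\cH_1\to\cH_2$ has norm at most $\gamma_\infty+\eps$. The restriction $V_2:\cH_1^\perp\to\cH_2^\perp$ of $V$ is unitary, and $\|T_2-V_2\|\le\max\{\|T\|-1,1\}\le d$.

We choose an isometry $U:\ell^2\to\cH_1$ with $j(P|_{\cH_1},UU^*)=k$. If $\nu<\infty$, any isometry whose range has codimension $k+\nu$ will do, by (\ref{j finite}). If $\nu=\infty$, take an isometry or coisometry $Z:\ell^2\to\cG$ of index $-k$ and an isometry $U_0:\ell^2\to\ker(T)$, and set
$$
U=\eps Z+U_0(I-\eps^2Z^*Z)^{1/2}.
$$
Then $PU=\eps Z$, so the index of the pair is $\dim\ker(Z^*)-\dim\ker(Z)=k$, and $\|T_1U\|\le\eps\|T\|$. In the same way we choose an isometry $W:\ell^2\to\cH_2$ with $j(F|_{\cH_2},WW^*)=l$, and with $\|T_1^*W\|\le\eps\|T\|$ if $\nu_*=\infty$.

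Put $X_1=WU^*$. Then $X_1\oplus V_2\in\cI_{k,l}$, and in all cases $\|T_1-X_1\|\le1+\gamma_\infty+\eps$. If $\nu=\infty$, then
$$
\|T_1-X_1\|^2\le\|T_1T_1^*+X_1X_1^*\|+2\eps\|T\|\le(\gamma_\infty+\eps)^2+1+2\eps\|T\|.
$$
The same final bound holds if $\nu_*=\infty$, by taking adjoints. If both are infinite, we improve the middle term by using
$$
\|T_1T_1^*+X_1X_1^*\|=\left\|\begin{pmatrix}T_1^*T_1&T_1^*X_1\\X_1^*T_1&X_1^*X_1\end{pmatrix}\right\|\le\max\{(\gamma_\infty+\eps)^2,1\}+\eps\|T\|.
$$
In each case, letting $\eps\to0$ gives $d_{k,l}\le d$.
\end{proof}

For $k=0$, Step 2 produces $X=V$, so $d_{0,0}=\|T-V\|=\max\{\|T\|-1,1-\gamma_1\}$. The case $p=0$ of the next corollary, applied to $T$ and $T^*$, is (\ref{old}).

\begin{cor}\label{sharp}
The following statements hold.
\begin{itemize}
\item[(i)] For $-\nu\le k\le\rk T$, the distance from $T$ to $\{X\in\cI:j(P,X^*X)=k\}$ is $d_{k,k}$ if $k\ge-\nu_*$, and $\max\{\|T\|-1,\kappa\}$ otherwise.
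\item[(ii)] For $0\le p<\infty$, the polar factor is a best approximant to $T$ in $\{X\in\cI:j(P,X^*X)\le p\}$ if and only if
$$
\gamma_{p+1}=\gamma_1,\quad\text{or}\quad\gamma_1\ge1/2,\quad\text{or}\quad\|T\|-1\ge1-\gamma_1 .
$$
\end{itemize}
In particular, if $\ran(T)$ is not closed, then ``$\,\le0$'' can be replaced by ``$\,<\infty$'' in (\ref{old}).
\end{cor}
\begin{proof}
Item (i) follows by minimizing over $l$, since $d_{k,k}\le\max\{\|T\|-1,\kappa\}$.

For (ii), note that the classes with $k<0$ or $k\ne l$ are at distance at least $\max\{\|T\|-1,1\}\ge d_{0,0}$. So $V$ fails to be a best approximant exactly when some $k$ with $1\le k\le p$ satisfies
$$
\|T\|-1<1-\gamma_1,\qquad\gamma_k<1-\gamma_1,\qquad\gamma_{k+1}>\gamma_1 .
$$
These inequalities exclude the three conditions in (ii). Conversely, if the three conditions fail, the least $k$ with $\gamma_{k+1}>\gamma_1$ satisfies the inequalities. Finally, every $\gamma_k$ is zero when $\ran(T)$ is not closed.
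\end{proof}

The last two conditions in (ii) are those shown in \cite{C21} to characterize when $V$ is a best approximant in all of $\cI$.

\section{Best approximation with a prescribed kernel}\label{sec kernel}

We now fix an orthogonal projection $Q$, and write $d$ and $\delta$ for the numbers in (\ref{d delta}). The number $\delta$ depends on $T$ only through $|T|$. This is not true of $d$.

\begin{exa}\label{shift}
Let $T$ be the backward shift on an orthonormal basis $e_0,e_1,\dots$, and let $Q$ be the projection onto $\{e_1\}^\perp$. Then $\delta=1=\|\,|T|-Q\|$. However, if $X^*X=Q$, then
$$
\|(T-X)^*Xe_0\|^2=\|T^*Xe_0-e_0\|^2=2 .
$$
Hence $d\ge\sqrt2$.
\end{exa}

The missing term will be expressed through spectral flow, which we recall from \cite{P96}. Let $(A_u)_{a\le u\le b}$ be a norm continuous path of self-adjoint Fredholm operators. Choose $a=u_0<\dots<u_q=b$ and $\eps_i\in(0,1)$ such that, for $u\in[u_{i-1},u_i]$, we have $\pm\eps_i\notin\sigma(A_u)$ and $\rk\chi_{[-\eps_i,\eps_i]}(A_u)<\infty$. The integer
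$$
\spf(A_u)_{a\le u\le b}=\sum_{i=1}^q\big(\rk\chi_{[0,\eps_i]}(A_{u_i})-\rk\chi_{[0,\eps_i]}(A_{u_{i-1}})\big)
$$
is independent of these choices. It is additive under concatenation and direct sums, it is invariant under homotopies with fixed endpoints, and it vanishes if $\dim\ker(A_u)$ is constant. We shall use two consequences.
\begin{itemize}
\item[(sf1)] If $(G_u)$ is a continuous path of invertible operators, then $(G_u^*A_uG_u)$ and $(A_u)$ have the same flow. Indeed, $(G_u)$ can be deformed through invertible operators to the constant path $I$, and the kernels at the two endpoints keep their dimensions during the deformation.
\item[(sf2)] If $\rk\chi_{[0,\infty)}(A_u)$ is finite for one $u$, then it is finite for all $u$, because the maximum of the essential spectrum $\sigma_e(A_u)$ is continuous and never zero. The flow is then the increase of this rank from $a$ to $b$.
\end{itemize}

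Our approximants will come from the following lemma on pairs of Hermitian forms.

\begin{lem}\label{forms}
Let $A_0,A_1$ be bounded self-adjoint operators on a Hilbert space $\cK$, with $A_0$ invertible. Suppose that $A_u=(1-u)A_0+uA_1$ is Fredholm for $0\le u\le1$, and that $\spf(A_u)_{0\le u\le t}\ge0$ for all $t\in(0,1]$. Then $\cK=\cM\dotplus\cN$ for closed subspaces $\cM,\cN$ such that
$$
\PI{A_0x}{x}\ge0\ \text{ and }\ \PI{A_1x}{x}\ge0\quad(x\in\cM),\qquad \PI{A_0x}{x}<0\quad(0\ne x\in\cN).
$$
\end{lem}
\begin{proof}
Put $D=A_0^{-1}A_1$, so that $A_0DA_0^{-1}=D^*$.

\smallskip

Step 1. Suppose that every $A_u$ is invertible. Then $\sigma(D)$ misses $(-\infty,0]$. The principal square root $C$ of $D$ has its spectrum in the open right half-plane, and $A_0C=C^*A_0$. We use Lyapunov's equivalent inner product
$$
(x,y)=\int_0^\infty\PI{e^{-sC}x}{e^{-sC}y}\,ds ,
$$
for which $2\re(Cx,x)=\|x\|^2$ and $2\re(C^{-1}x,x)=\|C^{-1}x\|^2$. In the rest of this step, adjoints and compressions refer to this inner product.

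Write $\PI{A_0Cx}{y}=(Jx,y)$. The operator $J$ is self-adjoint and invertible, and the forms of $A_0$ and $A_1$ are represented by $JC^{-1}$ and $JC$. Let $\cM$ and $\cN$ be the positive and negative spectral subspaces of $J$. For $B=C^{\pm1}$, the compression $B_\cM$ has positive invertible real part, so its spectrum lies in the open right half-plane. Since $(JB)_\cM=J_\cM B_\cM$, the self-adjoint operator
$$
J_\cM^{-1/2}(JB)_\cM J_\cM^{-1/2}=J_\cM^{1/2}B_\cM J_\cM^{-1/2}
$$
is positive and invertible. Thus both forms are positive definite on $\cM$. The same argument with $-J$ shows that both are negative definite on $\cN$.

\smallskip

Step 2. Suppose that $\dim\cK<\infty$, and let $p$ be the number of positive eigenvalues of $A_0$. The hypothesis says that $A_1+\lambda A_0$ has at least $p$ nonnegative eigenvalues for every $\lambda\ge0$. It suffices to find a $p$-dimensional subspace $\cM$ on which both forms are nonnegative, for then $\cN$ can be the negative spectral subspace of $A_0$.

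The hypothesis persists when $A_1$ is increased, and the conclusion passes to limits by compactness of the Grassmannian. The discriminant of the characteristic polynomial of $D$ is a nonzero polynomial in the real coordinates of $A_1$. After a small increase of $A_1$, we may therefore assume that $D$ has simple eigenvalues.

Eigenvectors for eigenvalues $z,z'$ are orthogonal for both forms unless $z'=\bar z$. So $\cK$ splits, orthogonally for both forms, into lines belonging to real eigenvalues and planes belonging to pairs of nonreal conjugate eigenvalues. On each plane, $A_0$ and all $A_1+\lambda A_0$ are nondegenerate forms that vanish at the eigenvectors, so they have signature $(1,1)$. The lines are spanned by vectors $e_i$ and $f_i$ with
$$
\PI{A_0e_i}{e_i}=1,\quad\PI{A_1e_i}{e_i}=-\alpha_i,\qquad\PI{A_0f_i}{f_i}=-1,\quad\PI{A_1f_i}{f_i}=\beta_i,
$$
where we arrange the lists $(\alpha_i)$ and $(\beta_i)$ in decreasing order. The hypothesis becomes
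$$
\#\{i:\beta_i\ge\lambda\}\ge\#\{i:\alpha_i>\lambda\}\qquad(\lambda\ge0).
$$
If $\alpha_i>0$, letting $\lambda\uparrow\alpha_i$ shows that $f_i$ exists and $\beta_i\ge\alpha_i$. We take for $\cM$ the span of one eigenvector from each plane, the vectors $e_i+f_i$ with $\alpha_i>0$, and the vectors $e_i$ with $\alpha_i\le0$.

\smallskip

Step 3. In general, $(-\infty,0]$ lies in the unbounded component of the complement of $\sigma_e(D)$. Hence $\sigma(D)\cap(-\infty,0]$ is a finite set of isolated points of $\sigma(D)$, and its Riesz idempotent $\Pi$ has finite rank. Since this set is real, $A_u\Pi=\Pi^*A_u$ for all $u$. Thus $\ran(\Pi)$ and $\ker(\Pi)$ are orthogonal for all the forms, and a fixed congruence turns $A_u$ into $A_u'\oplus A_u''$ on $\ran(\Pi)\oplus\ker(\Pi)$. Every $A_u''$ is invertible, so $(A_u')$ has the same flow as $(A_u)$ on each interval. We apply Step 2 to $(A_u')$ and Step 1 to $(A_u'')$, and add the resulting subspaces.
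\end{proof}

For $\rho>\delta^2$ and real $t$, define
$$
S_t=\Big(1+\frac1t\Big)T^*T+(1+t)Q\quad(t\ne0),\qquad
\Psi_t=\begin{pmatrix}\rho-T^*T-(1+t)Q&T^*\\T&t\end{pmatrix}.
$$
For $t\ne0$ we have the congruence
\begin{equation}\label{congruence}
\Psi_t=\begin{pmatrix}I&T^*/t\\0&I\end{pmatrix}\begin{pmatrix}\rho-S_t&0\\0&t\end{pmatrix}\begin{pmatrix}I&0\\T/t&I\end{pmatrix}.
\end{equation}
On the graph of an operator $X\in\cB(\cH)$, the form of $\Psi_t$ is represented by
\begin{equation}\label{R}
R_t(X):=\rho-|T-X|^2-(1+t)(Q-|X|^2)=\rho-S_t+t^{-1}|T+tX|^2 ,
\end{equation}
where the last expression requires $t\ne0$. Moreover,
$$
\PI{S_t\xi}{\xi}=(\|T\xi\|-\|Q\xi\|)^2+t^{-1}(\|T\xi\|+t\|Q\xi\|)^2 .
$$
So for $t<0$ we have $S_t\le\delta^2$, and $\Psi_t$ is invertible.

\begin{lem}\label{graph}
Let $N\ge1$, $a=-1-N$ and $b>a$. Suppose that $\Psi_t$ is Fredholm and $\spf(\Psi_u)_{a\le u\le t}\ge0$ for all $t\in(a,b]$. Then there is $X\in\cB(\cH)$ such that $R_t(X)\ge0$ for all $t\in[a,b]$. In particular, $|X|^2\le Q+\rho/N$.
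\end{lem}
\begin{proof}
The path $\Psi_t$ is affine. Lemma \ref{forms} gives a subspace $\cM\subseteq\cH\oplus\cH$ on which the forms of $\Psi_a$ and $\Psi_b$, and hence those in between, are nonnegative. It is a maximal nonnegative subspace for $\Psi_a$, since any larger subspace meets $\cN$ nontrivially. By (\ref{congruence}), in the coordinates
$$
x=(\rho-S_a)^{1/2}\xi,\qquad y=|a|^{1/2}(\eta+T\xi/a),
$$
the form of $\Psi_a$ at $(\xi,\eta)$ is $\|x\|^2-\|y\|^2$. The maximal nonnegative subspaces of this form are the graphs of everywhere defined contractions. Therefore $\cM$ is the graph of some $X\in\cB(\cH)$. The last assertion follows from $R_a(X)\ge0$.
\end{proof}

Suppose for the moment that $T$ has closed range and $\nu_*<\infty$. The compression of $\rho-S_u$ to $\ker(T)$ is at least $\rho-(1+u)\delta^2$, and its compression to $\ran(P)$ is at most $\rho-\gamma_1^2/u$, for $u>0$. Taking a Schur complement, we find that
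\begin{equation}\label{start}
\rho-S_u\text{ is invertible and }\rk\chi_{[0,\rho]}(S_u)=\nu\qquad\text{for all small }u>0 .
\end{equation}
We call a pair $(t,\rho)$ \textit{regular} if $t>0$, $\rho>\delta^2$, and $\rho\notin\sigma_e(S_u)$ for $0<u\le t$. For a regular pair we set
\begin{align*}
m(t,\rho)&=\nu_*+\spf(\rho-S_u)_{0<u\le t},\\
\theta(t,\rho)&=\inf\{s\in[0,\rho] : \rk\chi_{(s,\rho]}(S_t)\le m(t,\rho)\},
\end{align*}
with $\theta(t,\rho)=\rho$ if $m(t,\rho)<0$. By (\ref{start}), the flow may be started at any sufficiently small $u>0$.

\begin{lem}\label{flow}
Suppose that $T$ has closed range and $\nu_*<\infty$, and let $(t,\rho)$ be regular.
\begin{itemize}
\item[(i)] $\Psi_u$ is Fredholm for all $u\le t$. For $a<0$ and $a<b\le t$, the flow of $(\Psi_u)_{a\le u\le b}$ is $0$, $\nu_*$ or $m(b,\rho)$, according as $b<0$, $b=0$ or $b>0$.
\item[(ii)] If $X^*X=Q$, then $\|T-X\|^2\ge\theta(t,\rho)$.
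\end{itemize}
\end{lem}
\begin{proof}
(i) On $(\cH\oplus\ran(T))\oplus\ker(T^*)$ we have $\Psi_u=\Psi_u'\oplus uI$. The compression of $\Psi_0'$ to $\ker(T)$ is at least $\rho-\delta^2>0$. Its Schur complement, which acts on $\ran(P)\oplus\ran(T)$, has the form $\left(\begin{smallmatrix}*&T_0^*\\T_0&0\end{smallmatrix}\right)$, where $T_0:\ran(P)\to\ran(T)$ is invertible. So $\Psi_u'$ is invertible for $u$ near $0$, and the flow increases by $\nu_*$ when $u$ reaches $0$. For $u<0$ the operator $\Psi_u$ is invertible, and for $u>0$ we use (\ref{congruence}) and (sf1).

(ii) Let $r=\|T-X\|$. We may assume that $r^2<\rho$. Put
$$
R=\rho-|T-X|^2\ge\rho-r^2,\qquad Y_u=u^{-1/2}(T+uX)R^{-1/2}.
$$
By (\ref{R}), $\rho-S_u=R^{1/2}(I-Y_u^*Y_u)R^{1/2}$. The operators $Y_u^*Y_u$ and $Y_uY_u^*$ are unitarily equivalent off their kernels. Hence $(I-Y_uY_u^*)_{0<u\le t}$ is a Fredholm path with the same flow as $(\rho-S_u)_{0<u\le t}$. For small $u$ we have $\|Y_u^*\eta\|>\|\eta\|$ for all nonzero $\eta\in\ran(T)$, so that $\rk\chi_{[0,\infty)}(I-Y_uY_u^*)\le\nu_*$. By (sf2),
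\begin{equation}\label{count}
\rk\chi_{[0,\infty)}(I-Y_tY_t^*)\le m(t,\rho).
\end{equation}
Write $A=\rho-S_t$. For a nonzero $\xi\in\ran\chi_{(r^2,\rho]}(S_t)$, put $\eta=Y_tR^{1/2}\xi$. Then $\|\eta\|^2=\PI{(R-A)\xi}{\xi}>0$ and $Y_t^*\eta=R^{-1/2}(R-A)\xi$. Therefore
$$
\|\eta\|^2-\|Y_t^*\eta\|^2=\PI{A\xi}{\xi}-\PI{R^{-1}A\xi}{A\xi}\ge\PI{A\xi}{\xi}-\frac{\|A\xi\|^2}{\rho-r^2}\ge0 .
$$
Thus $\xi\mapsto\eta$ is injective, and the form of $I-Y_tY_t^*$ is nonnegative on its range. By (\ref{count}), $\rk\chi_{(r^2,\rho]}(S_t)\le m(t,\rho)$, which gives $\theta(t,\rho)\le r^2$.
\end{proof}

For a positive operator $A$ on an infinite dimensional space and $1\le n\le\infty$, let
$$
\mu_n(A)=\inf\{s\ge0:\rk\chi_{[0,s]}(A)\ge n\}.
$$
This is the $n$-th min-max value from the bottom, and $\mu_\infty(A)=\min\sigma_e(A)$. Our second main result covers every $T$ and every $Q$.

\begin{teo}\label{thm kernel}
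Let $Q$ be an orthogonal projection, and let $S_t=(1+1/t)T^*T+(1+t)Q$.
\begin{itemize}
\item[(i)] If $T$ is not a semi-Fredholm operator of positive index, then
$$
d(Q)=\delta(Q)=\sup_{\|\xi\|=1}\big|\,\|T\xi\|-\|Q\xi\|\,\big| .
$$
If in addition $\ran(T)$ is closed or $\nu_*=\infty$, then the distance is attained.
\item[(ii)] If $T$ is semi-Fredholm of index $n$, with $1\le n\le\infty$, then
$$
d(Q)^2=\max\Big\{\delta(Q)^2,\ \sup_{(t,\rho)\ \mathrm{regular}}\theta(t,\rho)\Big\}.
$$
\item[(iii)] If the index $n$ in (ii) is finite, then
$$
d(Q)^2=\max\Big\{\delta(Q)^2,\ \sup_{t>0}\,\min\big\{\mu_n(S_t),\ \inf_{0<u\le t}\mu_\infty(S_u)\big\}\Big\}.
$$
\end{itemize}
\end{teo}
\begin{proof}
We begin with two ways of correcting the modulus of an operator.
\begin{itemize}
\item[(A)] If $|X_N|^2\to Q$ in norm, then $d\le\liminf\|T-X_N\|$. Indeed, for large $N$ put $X_N'=X_N(Q|X_N|^2Q)^{-1/2}Q$, with the inverse taken on $\ran(Q)$. Then $|X_N'|^2=Q$ and $\|X_N'-X_N\|\to0$.
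\item[(B)] Let $|X|^2\le B$, and let $\cZ$ be a closed infinite dimensional subspace with orthogonal projection $P_\cZ$. Then there is $X'$ with $|X'|^2=B$ and $\ran(X'-X)\subseteq\cZ$. Indeed, take an isometry $W:\cH\to\cZ$ and put
$$
X'=(I-P_\cZ)X+W\big(B-|(I-P_\cZ)X|^2\big)^{1/2}.
$$
\end{itemize}
Steps 1 and 2 below prove (i), Steps 3 and 4 prove (ii), and Step 5 proves (iii).

\smallskip

Step 1. Since $\Psi_t$ is invertible for $t<0$, Lemma \ref{graph} applies with $b=-1/N$ and $\rho=\rho_N=\delta^2+1/N$. It gives operators $X_N$ with
$$
|X_N|^2\le Q+\rho_N/N,\qquad T^*T+(1-1/N)Q-2\re(T^*X_N)\le\rho_N .
$$
A cluster point $X$ of $(X_N)$ in the weak operator topology satisfies
\begin{equation}\label{relaxed}
|X|^2\le Q,\qquad T^*T+Q-2\re(T^*X)\le\delta^2 .
\end{equation}
Suppose that $\ran(T)$ is not closed or that $\nu_*=\infty$. Then $\cZ=\ran\chi_{[0,\eps]}(|T^*|)$ is infinite dimensional for every $\eps>0$. Applying (B) with $B=Q$, we get $X'$ with $|X'|^2=Q$ and $\|T^*(X'-X)\|\le2\eps$. By (\ref{relaxed}),
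$$
|T-X'|^2=T^*T+Q-2\re(T^*X')\le\delta^2+4\eps .
$$
Hence $d=\delta$. If $\nu_*=\infty$ we can take $\eps=0$, and the distance is attained.

\smallskip

Step 2. The remaining case of (i) is that of a Fredholm operator with $\nu\le\nu_*$. With $X$ as in (\ref{relaxed}), the polynomial
$$
q(\lambda)=T^*T+2\lambda\re(T^*X)+\lambda^2Q=|T+\lambda X|^2+\lambda^2(Q-|X|^2)
$$
is nonnegative for real $\lambda$. We use the operator Fej\'er--Riesz theorem \cite{R68} (see also \cite{DR10}). It states that an operator valued trigonometric polynomial of degree at most one, nonnegative on the unit circle, equals $\Phi(z)^*\Phi(z)$ there for an outer polynomial $\Phi$ of degree at most one. Outer means that $\Phi H^2(\cH)$ is dense in $H^2(\cK)$ for some closed subspace $\cK\subseteq\cH$. In particular, $\Phi(z):\cH\to\cK$ has dense range for $|z|<1$.

Apply this to $|1-z|^2q(\lambda)$, where $\lambda=i(1+z)/(1-z)$, and write $\Phi(z)=(1-z)M_0+i(1+z)M_1$. Then $q(\lambda)=|M_0+\lambda M_1|^2$ for real $\lambda$, and $M_0+\lambda M_1:\cH\to\cK$ has dense range for $\lambda$ in the upper half-plane. Thus
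$$
|M_0|=|T|,\qquad|M_1|^2=Q,\qquad|M_0-M_1|^2=q(-1)\le\delta^2 .
$$
The operator $M_0$ is upper semi-Fredholm. For small $\eps>0$, so is $M_0+i\eps M_1$, with the same index. The latter operator is onto, so this index is nonnegative. Therefore $\dim\ker(M_0^*)\le\nu\le\nu_*$, and the map $M_0\xi\mapsto T\xi$ extends to an isometry $U:\cK\to\cH$. The partial isometry $UM_1$ has initial projection $Q$, and $\|T-UM_1\|=\|M_0-M_1\|\le\delta$.

\smallskip

Step 3. Let $T$ be as in (ii), and let $r^2$ be the right-hand side of the formula there. By Lemma \ref{flow}(ii), $r\le d$. The definition of $\theta$ shows that
\begin{equation}\label{gap}
m(u,\rho)\ge0\ \text{ and }\ \sigma_e(S_u)\cap(r^2,\rho)=\emptyset\qquad\text{if $(u,\rho)$ is regular and $\rho>r^2$}.
\end{equation}
By Lemma \ref{flow}(i), we can therefore apply Lemma \ref{graph} whenever $(b,\rho)$ is regular and $\rho>r^2$. We fix $\rho>r^2$, and we have to prove that $d^2\le\rho$.

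Suppose first that $(t,\rho)$ is regular for every $t>0$. For $N\ge2$, Lemma \ref{graph} with $b=N-1$ gives $X_N$ such that $R_t(X_N)\ge0$ for $|1+t|\le N$. Taking $1+t=\pm N$ and $1+t=0$ in (\ref{R}), we get
$$
\|\,|X_N|^2-Q\|\le\rho/N,\qquad\|T-X_N\|^2\le\rho .
$$
Hence $d^2\le\rho$ by (A).

\smallskip

Step 4. Otherwise, by (\ref{start}), there is a least $t>0$ with $\rho\in\sigma_e(S_t)$. By (\ref{gap}), $\sigma_e(S_u)$ misses the open interval $(r^2,\rho)$ for $u<t$. The essential spectrum of a self-adjoint operator depends continuously on the operator, so the same holds for $u=t$. Thus $(t,\rho')$ is regular for any $\rho'\in(r^2,\rho)$. Apply Lemma \ref{graph} with $b=t$ and with such a $\rho'$ in place of $\rho$. Returning to the parameter $\rho$, we obtain for each $N$ an operator $X$ with
$$
|X|^2\le Q+\rho/N,\qquad R:=R_t(X)\ge\rho-\rho'>0 .
$$
Put $Y=t^{-1/2}(T+tX)R^{-1/2}$. By (\ref{R}), $\rho-S_t=R^{1/2}(I-Y^*Y)R^{1/2}$. This operator is not Fredholm, so $1\in\sigma_e(Y^*Y)$, and then $1\in\sigma_e(YY^*)$. Hence the space
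$$
\cZ=\ran\chi_{[0,1+\eps]}(YY^*),\qquad\eps=(N\|R\|)^{-1},
$$
is infinite dimensional, and $Y^*P_\cZ Y\le1+\eps$.

By (B), there is $X_N$ with $|X_N|^2=Q+\rho/N$ and $\ran(X_N-X)\subseteq\cZ$. The operator $Y'=t^{-1/2}(T+tX_N)R^{-1/2}$ satisfies $(I-P_\cZ)Y'=(I-P_\cZ)Y$, so $|Y'|^2\ge Y^*(I-P_\cZ)Y$. Therefore
$$
R_t(X_N)=R^{1/2}(I-Y^*Y+|Y'|^2)R^{1/2}\ge R^{1/2}(I-Y^*P_\cZ Y)R^{1/2}\ge-\eps R\ge-1/N .
$$
By (\ref{R}), this says that
$$
\|T-X_N\|^2\le\rho+\frac{(1+t)\rho+1}{N}.
$$
Since $t$ does not depend on $N$, (A) gives $d^2\le\rho$. This proves (ii).

\smallskip

Step 5. Let $n=\nu-\nu_*$ be finite. By (\ref{start}) and (sf2), a pair $(t,\rho)$ is regular exactly when $\delta^2<\rho<\mu_\infty(S_u)$ for all $u\in(0,t]$, and in that case $m(t,\rho)=\rk\chi_{[0,\rho]}(S_t)-n$. The inequality in the definition of $\theta$ becomes $\rk\chi_{[0,s]}(S_t)\ge n$. Hence $\theta(t,\rho)=\min\{\mu_n(S_t),\rho\}$, and taking the supremum over $\rho$ in (ii) gives (iii).
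\end{proof}

Applied to $T^*$, the theorem also gives the distance from $T$ to the partial isometries with a prescribed range.

\begin{rem}
Each term in the theorem is needed. In Example \ref{shift} we have $\mu_1(S_t)=\min\{1+t,1+1/t\}$ and $\mu_\infty(S_t)\ge4$, so $d(Q)=\sqrt2$ is determined by an eigenvalue. If $T$ is Fredholm of index $n>0$ and $Q=I$, then $\mu_n(S_t)=1+t$, while $\mu_\infty(S_u)=(1+1/u)\gamma_\infty^2+1+u$ has minimum $(1+\gamma_\infty)^2$ at $u=\gamma_\infty$. Here the essential spectrum determines the supremum, and we obtain Rogers' value $d(I)=\max\{\|T\|-1,1+\gamma_\infty\}$. For $Q=P$ and any $T$, we have $\delta(P)=\|T-V\|=d(P)$.
\end{rem}

\begin{rem}
The distance in Theorem \ref{thm kernel}(i) is not always attained. Let $T$ be a contraction with nonzero kernel and dense, nonclosed range. Then $d(I)=\delta(I)=1$. But for an isometry $X$ and a unit vector $\xi\in\ker(T)$,
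$$
\|(T-X)^*X\xi\|^2=1+\|T^*X\xi\|^2>1 .
$$
We have not characterized attainment in Theorem \ref{thm kernel} beyond the cases stated there, nor in Theorem \ref{thm indices} when $k\ne l$. We also leave open the problem in which the kernel and the range are prescribed simultaneously.
\end{rem}

\end{document}
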